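\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\vol}{vol}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ent}{\mathbf{H}}

\begin{document}

\title[A sharp Fre{\u\i}man-type theorem]{A sharp Fre{\u\i}man-type theorem for locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a compact symmetric neighborhood of the identity in a locally compact abelian group, with $\mu(nA)\leq n^d\mu(A)$ for all $n\geq d\log d$. Sanders showed that $A$ lies in an $O(d\log^3d)$-dimensional ball of measure at most $\exp(O(d\log d))\mu(A)$. We reduce the dimension to $d+1$ with the same form of bound on the measure. The dimension cannot be less than $d$, and the bound on the measure is best possible. Assuming only $\mu(2A)\leq 2^d\mu(A)$, we obtain dimension $O_\epsilon(d)$ and measure at most $\exp(O_\epsilon(d^{1+\epsilon}))\mu(A)$.
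\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact abelian group with Haar measure $\mu$. We are concerned with what the growth of a set says about its shape, and the simplest case shows what to hope for.

A symmetric box $Q$ in $\R^d$ has $\mu(nQ)=n^d\mu(Q)$, where $nQ$ is the $n$-fold sumset. It is also the unit ball of a norm, and halving the radius of that ball divides its measure by $2^d$. Thus the same number $d$ can be read off by looking outwards from $Q$ or by looking inwards.

To look inwards in $G$, take a continuous translation invariant pseudo-metric $\rho$ and put $B_\delta:=\{x:\rho(x,0_G)\leq\delta\}$. Following \cite{San09}, by a \emph{$d$-dimensional ball} we mean such a set $B_\delta$, with $\delta>0$, for which
\begin{equation*}
\mu(B_{2\delta'})\leq 2^d\mu(B_{\delta'})\textrm{ for all }\delta'\in(0,\delta].
\end{equation*}
Sanders proved that outward growth controls this dimension up to logarithms.

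\begin{theorem}[Sanders \cite{San09}]\label{thm.old}
If $A$ is a compact symmetric neighborhood of $0_G$ and $\mu(nA)\leq n^d\mu(A)$ whenever $n\geq d\log d$, then some $O(d\log^3d)$-dimensional ball $B\supset A$ has $\mu(B)\leq\exp(O(d\log d))\mu(A)$.
\end{theorem}

Later work, in discrete groups, has gone in two directions. The first keeps good control of the size. With growth assumed for every $n$, Sanders obtained convex coset progressions of dimension $O(d\log^2d)$ \cite[Theorem 2.7]{San13} and, in finite groups, Bohr systems of dimension $O(d)$ \cite[\S8]{San20}. The second finds the exact rank at a large cost elsewhere. Tao and Vu \cite[Theorem 1.21]{TV08} do this in abelian groups with constants triply exponential in $d$, and Tessera and Tointon \cite{TT} do it in all finitely generated groups above an ineffective scale.

We show that the exact rank and the optimal size can be had together. By a \emph{coset progression of rank $a+b$} we mean a set
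\begin{equation}\label{eqn.prog}
P=\phi\big(\{(y,z)\in\R^a\times\Z^b:|y_i|\leq1,\ |z_j|\leq N_j\textrm{ for all }i,j\}\big),
\end{equation}
where the $N_j$ are positive reals, $H$ is a compact subgroup of $G$, and $\phi:\R^a\times\Z^b\rightarrow G/H$ is a continuous open homomorphism. Here and below, subsets of $G/H$ are identified with their preimages in $G$. For discrete $G$ this is the usual notion.

\begin{theorem}[A sharp Fre{\u\i}man-type theorem]\label{thm.main}
Suppose that $d,K\geq1$ and $A$ is a compact symmetric neighborhood of $0_G$ with $\mu(nA)\leq Kn^d\mu(A)$ for all $n\in\N$. Then there are a coset progression $P$ of rank at most $d+1/4$ and a $(d+1)$-dimensional ball $B$ such that
\begin{equation*}
A\subset P\subset B\textrm{ and }\mu(B)\leq K^{O(1)}\exp(O(d\log2d))\mu(A).
\end{equation*}
\end{theorem}

The hypothesis of Theorem \ref{thm.old} implies this one with $K=(1+d\log d)^d$. Hence \emph{Theorem \ref{thm.old} holds with $d+1$ in place of $O(d\log^3d)$}, and when $d$ is an integer the rank of $P$ is at most $d$. The examples in \S\ref{sec.balls} show that $d+1$ cannot be replaced by $d$, and that the bound on $\mu(B)$ is best possible up to the implied constants.

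It is natural to ask how much of the growth hypothesis is needed. A single scale of polynomial size is nearly as good as all of them.

\begin{theorem}[Growth at one large scale]\label{thm.one}
There is an absolute constant $C$ with the following property. Suppose that $d\geq1$ and $A$ is a compact symmetric neighborhood of $0_G$ with $\mu(nA)\leq n^d\mu(A)$ for some $n\geq(2d)^C$. Then $A$ is contained in a coset progression of rank $m\leq d+O(d\log2d/\log n)$, which is contained in an $(m+3/4)$-dimensional ball of measure at most $\exp(O(d\log2d))\mu(nA)$.
\end{theorem}

Even the scale $n=2$ gives a dimension of the right order.

\begin{theorem}[Small doubling]\label{thm.doubling}
Suppose that $d\geq3$, $\epsilon\in[1/\log d,1]$ and $A$ is a compact symmetric neighborhood of $0_G$ with $\mu(2A)\leq2^d\mu(A)$. Then $A$ is covered by $\exp(O(d/\epsilon))$ translates of a coset progression $P$ of rank $O(d)$, and is contained in an $O(d/\epsilon)$-dimensional ball $B$, where
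\begin{equation*}
\mu(P),\ \mu(B)\leq\exp(O(d^{1+\epsilon}/\epsilon))\mu(A).
\end{equation*}
\end{theorem}

The closest result here is due to Raghavan \cite{Rag}. For discrete $G$ he covers $A$ by $\exp(O(d\log d))$ translates of a convex coset progression of dimension $O(d\log d)$ and size $\exp(O(d\log d))|A|$. Taking $\epsilon=1/\log d$ we match his covering number and size with rank $O(d)$. Taking $\epsilon$ fixed we get the covering number and rank predicted by the Polynomial Fre{\u\i}man-Ruzsa Conjecture, though not the predicted size; see \S\ref{sec.conj}.

Several ingredients are borrowed. The passage from growth to Bohr sets, and from Bohr sets to lattices, follows Green and Ruzsa \cite{GR} and Sanders \cite{San09,San13}. Theorem \ref{thm.doubling} uses a version of Raghavan's entropy argument and a theorem of Gowers, Green, Manners and Tao \cite{GGMT}. There are two main new points. First, we reduce the rank in a connected Euclidean model, where all the unwanted directions can be removed for a total cost of $d^{O(d)}$, and only afterwards pass to a progression. Secondly, we stagger the side lengths of that progression so that discreteness costs less than one dimension in total, rather than a constant per side.

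After fixing notation we turn progressions into balls in \S\ref{sec.balls} and study the Euclidean models in \S\ref{sec.charts}. The models are constructed in \S\S\ref{sec.bohr}--\ref{sec.spectra}. Theorems \ref{thm.main} and \ref{thm.one} are proved in \S\ref{sec.proof}, and Theorem \ref{thm.doubling} in \S\ref{sec.doubling}.

\section{Notation}

Implied constants are absolute, logarithms are natural unless a base is shown, and $0^0=1$. A \emph{density} is a bounded, compactly supported, non-negative function on $G$ with integral $1$. We put $\wh f(\gamma):=\int f\overline\gamma\,d\mu$ and normalize the Haar measure $\nu$ of $\wh G$ so that Plancherel's theorem holds.

For $|z|=1$ let $\|z\|:=|\Arg z|/2\pi$, so that $4\|z\|\leq|1-z|$. If $\Gamma$ is a compact neighborhood of the trivial character then
\begin{equation*}
\Bohr(\Gamma,r):=\{x\in G:\|\gamma(x)\|\leq r\textrm{ for all }\gamma\in\Gamma\}.
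\end{equation*}
For $r\in(0,1/8]$ this is a closed neighborhood of $0_G$. It is compact by the Riemann-Lebesgue lemma, since $|\int_\Gamma\gamma(x)d\nu(\gamma)|\geq\nu(\Gamma)/2$ at each of its points.

\section{Progressions and finite dimensional balls}\label{sec.balls}

Doubling the radius of an interval in $\Z$ may triple its size, so the obvious metric on a progression of rank $m$ can have dimension $m\log_23$. We avoid this by arranging that when many sides are short, many others have already shrunk to a point.

\begin{proposition}\label{prop.ball}
Suppose that $P$ is a coset progression of rank $m$. Then
\begin{enumerate}
\item $P$ lies in an $(m+3/4)$-dimensional ball of measure at most $(2m)^{O(m)}\mu(P)$;
\item if $T$ is a finite symmetric set containing $0_G$, then $T+P$ lies in an $(m+1+4\log_2|T|)$-dimensional ball of measure at most $2|T|^4(2m)^{O(m)}\mu(P)$.
\end{enumerate}
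\end{proposition}

The following lemma spares us any assumption of properness.

\begin{lemma}\label{lem.concave}
If $S$ is compact and $g\in G$, then $n^{-1}\mu(S+\{0_G,g,\dots,(n-1)g\})$ is a non-increasing function of $n\in\N$.
\end{lemma}
\begin{proof}
It is the average over $0\leq i<n$ of $\mu(S\setminus(S+\{g,\dots,ig\}))$, which is non-increasing in $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.ball}]
Write $P$ as in (\ref{eqn.prog}) with $N_1\leq\dots\leq N_b$, and put
\begin{equation*}
\sigma(x):=\inf\Big\{\max_{i,j}\Big(|y_i|,\frac{|z_j|}{j^{11}N_j}\Big):\phi(y,z)=x+H\Big\}\in[0,\infty].
\end{equation*}
The infimum is attained when finite, and $\sigma$ is symmetric and subadditive. Since $\phi$ is open, $P_\delta:=\{\sigma\leq\delta\}$ is a neighborhood of $0_G$ for each $\delta>0$. Thus $\min(\sigma(x-y),5)$ is a continuous translation invariant pseudo-metric, whose unit ball $P_1$ contains $P$. Applying Lemma \ref{lem.concave} to one side at a time,
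\begin{equation*}
\frac{\mu(P_1)}{\mu(P)}\leq\prod_j\frac{2\lfloor j^{11}N_j\rfloor+1}{2\lfloor N_j\rfloor+1}\leq\prod_j3j^{11}\leq(2m)^{O(m)}.
\end{equation*}

Now fix $\delta>0$ and let $x_j:=\delta j^{11}N_j$. Bisecting the continuous sides and using the lemma on the others, we get
\begin{equation*}
\frac{\mu(P_{2\delta})}{\mu(P_\delta)}\leq2^a\prod_jr(x_j),\textrm{ where }r(x):=\frac{2\lfloor2x\rfloor+1}{2\lfloor x\rfloor+1}.
\end{equation*}
We have $r(x)=1$ for $x<1/2$, and always
\begin{equation*}
r(x)\leq2+\frac1{2\lfloor x\rfloor+1}\leq\min\Big(3,\ 2\Big(1+\frac1{2x}\Big)\Big).
\end{equation*}
If every $x_j$ is less than $1/2$ the product is $1$. Otherwise let $u$ be minimal with $x_u\geq1/2$. Then $2x_j\geq(j/u)^{11}$ for $j>u$, and so
\begin{equation*}
\prod_jr(x_j)\leq3\cdot2^{b-u}\exp\Big(\sum_{j>u}(u/j)^{11}\Big)\leq3\cdot2^{b-u}e^{u/10}\leq\frac32e^{1/10}2^b<2^{b+3/4}.
\end{equation*}
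Hence $\mu(P_{2\delta})\leq2^{m+3/4}\mu(P_\delta)$ for all $\delta>0$, which proves (1).

For (2) replace $\sigma$ by $\sigma'(x):=\inf\{k+\sigma(x-t):k\geq0,\ t\in kT\}$, where $0T=\{0_G\}$. This is symmetric, subadditive and at most $\sigma$, so it too gives a continuous pseudo-metric. Its balls satisfy $T+P\subset B_2$, and $P_\delta\subset B_\delta\subset4T+P_\delta$ for $\delta\leq4$. Thus $B_2$ is as required.
\end{proof}

We can now see the limits of Theorem \ref{thm.main}.

\begin{example}[The dimension]
As observed in \cite{San09}, the Brunn-Minkowski inequality forces any ball of finite measure containing the unit cube of $\R^d$ to have dimension at least $d$. Some additive loss is also needed. The set $A=\{-1,0,1\}\subset\Z$ satisfies our hypothesis with $d=K=1$. If a finite ball contains it, then the subgroup on which $\rho(\cdot,0)$ vanishes is trivial. With $\delta'$ the least positive value of $\rho$ we have $|B_{\delta'/2}|=1$ and $|B_{\delta'}|\geq3$, so the dimension is at least $\log_23>d+1/2$.
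\end{example}

\begin{example}[The measure]
Let $A$ be the union of two complementary $m$-dimensional subspaces of $G=\mathbb F_2^{2m}$. Since $2A=G$, a $d'$-dimensional ball $B\supset A$ has
\begin{equation*}
|B|\geq2^{-d'}|G|\geq2^{m-1-d'}|A|.
\end{equation*}
For $d\geq3$ and $m=\lfloor\frac12d\log_2d\rfloor$ we have $|G|\leq d^d$, so the hypothesis of Theorem \ref{thm.old} holds. A factor $\exp(\Omega(d\log d))$ is therefore necessary for any dimension $o(d\log d)$. Taking instead $d=1$ and $K=2^m$ shows that a power of $K$ is necessary.
\end{example}

\section{Growth of flat cylinders}\label{sec.charts}

A \emph{cylinder} is a group $\cT=\R^D/Z$, where $Z$ is a discrete subgroup of Euclidean space. We write $\vol$ for Euclidean volume on $\cT$ and on its subtori (a point has volume $1$), and $U_t$ for the image in $\cT$ of the closed ball of radius $t$ about the origin. We call $\cT$ \emph{wide} if every non-zero element of $Z$ has length at least $2$. In that case $\vol(U_1)\geq D^{-D}$.

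A \emph{chart} of dimension $D$ is a continuous proper homomorphism $\psi$ from an open subgroup $G_0$ of $G$ to such a cylinder, with $\psi(G_0)+U_1=\cT$. It is wide if $\cT$ is. The group $\psi(G_0)$ is closed and $\cT/\psi(G_0)$ is compact. Averaging $\mu(\psi^{-1}(S-t))$ over $t\in\cT/\psi(G_0)$ gives a translation invariant, locally finite measure of $S$, which therefore equals $c\vol(S)$ for some constant $c$. We call $c$ the \emph{mass} of the chart. Every coset has a representative in $U_1$, so for compact $S\subset\cT$ we have
\begin{equation}\label{eqn.mass}
\mu(\psi^{-1}(S))\leq c\vol(S+U_1)\textrm{ and }c\vol(S)\leq\mu(\psi^{-1}(S+U_1)).
\end{equation}
In particular $c>0$, and a wide chart has
\begin{equation}\label{eqn.mass2}
4^{-D}\mu(\psi^{-1}(U_1))\leq c\leq D^D\mu(\psi^{-1}(U_2)).
\end{equation}

The next result is a form of the discrete John theorem of van Hintum and Keevash \cite{vHK}.

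\begin{proposition}\label{prop.box}
Suppose that $\psi$ is a chart of dimension $D$ and mass $c$, and $\cT'$ is a compact subtorus of $\cT$ of dimension $j$. Then $\psi^{-1}(U_1)$ is contained in a coset progression of rank $D-j$ and measure at most $(2D)^{O(D)}c\vol(\cT')$.
\end{proposition}
\begin{proof}
Orthogonal projection makes $\cT/\cT'$ a cylinder. The quotient map is proper and takes $U_1$ onto the unit ball, and taking preimages multiplies volumes by $\vol(\cT')$. Composing $\psi$ with it gives a chart of dimension $D-j$ and mass $c\vol(\cT')$. We may therefore assume $j=0$.

Let $H:=\ker\psi$ and let $\Lambda$ be the preimage of $\psi(G_0)$ in $\R^D$. Since $\psi$ is proper, $H$ is compact and $G_0/H\cong\Lambda/Z$ as topological groups. This gives a continuous open homomorphism $\phi:\Lambda\rightarrow G/H$. As $\Lambda$ is closed and cocompact, it is the sum of a subspace $E$ and a full lattice in $E^\perp$, say of rank $b$.

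By Minkowski's second theorem and Mahler's basis theorem \cite[\S3.5]{TV06}, any lattice of rank $b$ has a basis $\xi_1,\dots,\xi_b$ for which $\prod|\xi_i|$ is at most $(2b)^{O(b)}$ times the covolume. Take such a basis of the dual of our lattice, and an orthonormal basis $(e_i)$ of $E$. The coordinates $\langle e_i,\cdot\rangle$, $\langle\xi_i,\cdot\rangle$ identify $\Lambda$ with $\R^{D-b}\times\Z^b$. The box
\begin{equation*}
Q:=\{v\in\R^D:|\langle e_i,v\rangle|\leq1\textrm{ and }|\langle\xi_i,v\rangle|\leq|\xi_i|\textrm{ for all }i\}
\end{equation*}
contains the unit ball and has volume at most $(2D)^{O(D)}$. Thus $\phi(\Lambda\cap Q)=\psi^{-1}(Q+Z)$ is a coset progression containing $\psi^{-1}(U_1)$, and by (\ref{eqn.mass}) its measure is at most $c\vol(2Q)$.
\end{proof}

It remains to find subtori of small volume. Removing one short relation at a time is a familiar device (see \cite{TV08}), but it usually loses a large factor at each step. Here volumes multiply exactly.

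Put $\cT_0:=\{0\}$. Given $\cT_j$, write the cylinder $\cT/\cT_j$ as $\R^{D-j}/Z_j$ and let $w_{j+1}$ be the length of a shortest non-zero vector of $Z_j$, with $w_{j+1}=\infty$ if there is none. If $w_{j+1}$ is finite, that vector spans a circle of length $w_{j+1}$ in $\cT/\cT_j$, and we let $\cT_{j+1}$ be its preimage in $\cT$. This is Korkine-Zolotarev reduction, and it produces tori with
\begin{equation*}
\dim\cT_j=j\textrm{ and }v_j:=\vol(\cT_j)=w_1\cdots w_j.
\end{equation*}

\begin{lemma}\label{lem.tori}
Suppose that $\cT$ is wide, $D\geq1$, and $w$ is a real number with $\max(1,w_1,\dots,w_j)\leq w\leq w_{j+1}$. Then
\begin{equation*}
v_j\geq D^{-D}\textrm{ and }w^{D-j}v_j\leq D^D\vol(U_{Dw}).
\end{equation*}
\end{lemma}
\begin{proof}
An open cube of side $D^{-1/2}$ embeds in $\cT_j$, which gives the first bound. The open ball of radius $w/2$ embeds in $\cT/\cT_j$ and contains an open cube of side $wD^{-1/2}$, so its preimage in $\cT$ has volume at least $D^{-D}w^{D-j}v_j$. Each point of $\cT_i$ is within $w_i/2$ of $\cT_{i-1}$, so this preimage lies in $U_{(j+1)w/2}\subset U_{Dw}$.
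\end{proof}

\section{Bohr sets and charts}\label{sec.bohr}

Throughout this section $\Gamma$ is a compact neighborhood of the trivial character, $H:=\Bohr(\Gamma,0)$ and $r\in(0,1/8]$. If $\Lambda$ is a subgroup of a normed space we write $\Lambda(s)$ for the set of its elements of norm at most $s$.

\begin{proposition}\label{prop.lift}
There are a finite dimensional normed space $V$, a closed subgroup $\Lambda$ with $\Lambda(r)$ spanning $V$, and a continuous open homomorphism $\phi:\Lambda\rightarrow G/H$ such that
\begin{enumerate}
\item $\phi(\Lambda(s))\subset\Bohr(\Gamma,s)$ for all $s$, with equality for $s\leq r$;
\item every non-zero element of $\ker\phi$ has norm at least $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Give $C(\Gamma,\R)$ the supremum norm. Let $\Lambda'$ be the group of $v\in C(\Gamma,\R)$ for which there is an $x\in G$ with $\gamma(x)=\exp(2\pi iv(\gamma))$ for all $\gamma\in\Gamma$, and put $\phi(v):=x+H$. This is a homomorphism whose kernel consists of integer-valued functions, and $\phi(\Lambda'(s))\subset\Bohr(\Gamma,s)$.

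The map $x\mapsto(\Arg\gamma(x)/2\pi)_{\gamma\in\Gamma}$ is continuous on $\Bohr(\Gamma,1/8)$. For $s\leq1/8$ it induces a bijection from $\Bohr(\Gamma,s)/H$ to $\Lambda'(s)$ inverse to $\phi$, and by compactness this is a homeomorphism. Hence $\Lambda'$ is locally compact and $\phi$ is continuous and open.

Let $\Lambda$ be the open subgroup generated by $\Lambda'(r)$. A compactly generated locally compact abelian group is the product of some $\R^a\times\Z^b$ and a compact group \cite[Theorem 9.8]{HR}, and a normed space has no non-trivial compact subgroup. Continuous additive maps on $\R^a$ are linear, so the span $V$ of $\Lambda$ is finite dimensional. Finally $\Lambda$ is closed because it is locally compact.
\end{proof}

We keep this notation for the rest of the section. By (2) we may normalize the Haar measure $\lambda$ of $\Lambda$ so that $\lambda(S)=\mu(\phi(S))$ for compact $S$ of diameter less than $1$.

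\begin{lemma}\label{lem.dim}
Suppose that $N\geq20$ is an integer, $r=N^{-3}$, and $\mu(\Bohr(\Gamma,1/8))\leq e^\Delta\mu(\Bohr(\Gamma,r))$ with $\Delta\leq N$. Then $\dim V\leq\Delta/\log N$.
\end{lemma}
\begin{proof}
Let $j:=\min(\dim V,N)$ and let $E$ be the span of $j$ independent vectors from $\Lambda(r)$. In the ball of radius $1/16$ in $E$ take a maximal set of points at mutual distances greater than $(j+2)r$. Comparing volumes, there are at least $(16(j+2)r)^{-j}\geq N^j$ of them. Each can be moved into $\Lambda$ by a distance of at most $jr/2$. The translates of $\Lambda(r)$ by the new points are disjoint and lie in $\Lambda(1/8)$, so $N^j\leq e^\Delta$. In particular $j<N$, and so $j=\dim V$.
\end{proof}

\begin{lemma}\label{lem.chart}
Suppose that $E$ is a $D$-dimensional subspace of $V$ which contains the identity component of $\Lambda$ and is spanned by vectors from $\Lambda(s)$, where $24D^{3/2}s\leq1$. Then there is a wide chart $\psi$ of dimension $D$ with
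\begin{equation*}
\phi(\Lambda(s)\cap E)\subset\psi^{-1}(U_1)\textrm{ and }\psi^{-1}(U_3)\subset\Bohr(\Gamma,1/8).
\end{equation*}
\end{lemma}
\begin{proof}
The group $\Lambda\cap E$ is open in $\Lambda$, so $G_0:=\phi(\Lambda\cap E)$ is open in $G$. With $Z:=E\cap\ker\phi$, the map $\phi$ identifies $G_0/H$ with the closed subgroup $(\Lambda\cap E)/Z$ of $E/Z$. This defines a continuous proper homomorphism $\psi:G_0\rightarrow E/Z$, and if $D=0$ we are done.

Otherwise John's theorem gives a Euclidean norm $|\cdot|$ on $E$ with
\begin{equation*}
\|v\|\leq D^{3/2}s|v|\leq D^{1/2}\|v\|.
\end{equation*}
Thus $\|v\|\leq Ds$ implies $|v|\leq1$. This gives the first inclusion and, since every point of $E$ is within $\|\cdot\|$-distance $Ds$ of $\Lambda\cap E$, shows that $\psi$ is a chart. Also $|v|\leq3$ implies $\|v\|\leq1/8$, which gives the second inclusion and wideness.
\end{proof}

\section{Charts from large spectra}\label{sec.spectra}

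Sub-exponential growth on a polynomial scale is enough to produce a chart.

\begin{proposition}\label{prop.chart}
Suppose that $A$ is a compact symmetric neighborhood of $0_G$, $N\geq20$ is an integer, and $\mu(N^9A)\leq e^\Delta\mu(A)$ with $\Delta\leq N$. Then there is a wide chart $\psi$ of dimension $D\leq\Delta/\log N$ and mass $c$ such that $A\subset\psi^{-1}(U_1)$,
\begin{equation*}
4^{-D}\mu(A)\leq c\leq D^D\mu(N^9A),\textrm{ and }c\vol(U_t)\leq\mu(\lfloor3t\rfloor N^9A)\textrm{ for all }t\geq1.
\end{equation*}
\end{proposition}

The Fourier input is Bogolio{\`u}boff's method as used in \cite{GR,San09}, in a form for densities close to that in \cite[\S4]{Rag}.

\begin{lemma}\label{lem.bog}
Suppose that $A$ is a compact neighborhood, $f$ is a density, and $S$ is a set with $\int\min(f(x),f(x+s))d\mu(x)\geq1/2$ for all $s\in S$. Suppose further that $\delta\in(0,1/8]$, $\Delta\geq0$, $k\geq\delta^{-2}(\Delta+2)$, and $h:=f^{\ast k}\ast1_A/\mu(A)$ has $\|h\|_2^2\geq e^{-\Delta}/\mu(A)$. Then there is a compact neighborhood $\Gamma$ of the trivial character with $S\subset\Bohr(\Gamma,\delta)$,
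\begin{equation*}
\Bohr(\Gamma,1/8)\subset\operatorname{supp}h-\operatorname{supp}h\textrm{ and }\mu(\Bohr(\Gamma,1/8))\leq4e^\Delta\mu(A).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\Gamma:=\{\gamma:|\wh f(\gamma)|\geq1-\delta^2\}$, which is a compact neighborhood of the trivial character. For $\gamma\in\Gamma$ there is an $\omega$ of modulus $1$ with $\int|\omega-\gamma|^2fd\mu\leq2\delta^2$. For $s\in S$, integrate
\begin{equation*}
|1-\gamma(s)|^2\leq2|\omega-\gamma(x)|^2+2|\omega-\gamma(x+s)|^2
\end{equation*}
against $\min(f(x),f(x+s))$. This gives $|1-\gamma(s)|^2\leq16\delta^2$, so $\|\gamma(s)\|\leq\delta$.

By Plancherel's theorem $\int_{\Gamma^c}|\wh h|^2d\nu\leq e^{-2k\delta^2}/\mu(A)\leq\|h\|_2^2/4$. Let $F(x):=\int h(x+y)h(y)d\mu(y)$. For $x\in\Bohr(\Gamma,1/8)$, Fourier inversion gives
\begin{equation*}
F(x)=\int|\wh h(\gamma)|^2\operatorname{Re}\gamma(x)d\nu(\gamma)\geq\Big(\frac3{4\sqrt2}-\frac14\Big)\|h\|_2^2\geq\frac1{4e^\Delta\mu(A)}.
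\end{equation*}
Both remaining claims follow, since $\int Fd\mu=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.chart}]
Since $2^{2N}>e^\Delta$, some positive integer $l\leq2N$ has $\mu((l+1)A)\leq2\mu(lA)$. Apply the lemma with $f$ the uniform density on $(l+1)A$, $S=A$, $\delta=N^{-3}$ and $k=2N^7$. The condition on $S$ holds because $x$ and $x+s$ both lie in $(l+1)A$ when $x\in lA$. The condition on $h$ follows from the Cauchy-Schwarz inequality, because $h$ is supported in $7N^8A$. We get
\begin{equation*}
A\subset\Bohr(\Gamma,N^{-3})\subset\Bohr(\Gamma,1/8)\subset N^9A.
\end{equation*}
Apply Proposition \ref{prop.lift} with $r=N^{-3}$. By Lemma \ref{lem.dim}, $D:=\dim V\leq\Delta/\log N\leq N$, so Lemma \ref{lem.chart} applies with $E=V$ and $s=r$. It gives a wide chart with $A\subset\psi^{-1}(U_1)$ and $\psi^{-1}(U_3)\subset N^9A$, and the bounds on $c$ follow from (\ref{eqn.mass2}).

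Suppose that $n\in\N$ and $\psi(x)=v+Z$ with $|v|\leq n$. Choose $x_0=0_G,x_1,\dots,x_n=x$ with $\psi(x_i)\in iv/n+U_1$. Consecutive differences lie in $\psi^{-1}(U_3)$, so $\psi^{-1}(U_n)\subset nN^9A$. The last claim now follows from (\ref{eqn.mass}), as $t+1\leq\lfloor3t\rfloor$.
\end{proof}

\section{The proof of the main theorem}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $L:=\log K+d\log2d$, $N:=\lceil200L\rceil$ and $\Delta:=\log K+9d\log N$. Since $d\leq2L$,
\begin{equation*}
d\log N\leq d\log2d+d\log200+d\log(L/d)\leq13L,
\end{equation*}
so $\Delta\leq118L\leq N$. Proposition \ref{prop.chart} therefore gives a wide chart with $A\subset\psi^{-1}(U_1)$. It has $D\leq N$ and $D\log N\leq\Delta$, so $(2D)^D\leq e^{O(L)}$. Consequently
\begin{equation*}
c\leq e^{O(L)}\mu(A)\textrm{ and }\vol(U_t)\leq4^DK(3N^9t)^d\leq e^{O(L)}t^d\textrm{ for all }t\geq1.
\end{equation*}

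Let $m:=\lfloor d+1/4\rfloor$. We claim that some subtorus of codimension at most $m$ has volume at most $e^{O(L)}$. If $D\leq m$ the trivial one will do, so suppose that $q:=D-m\geq1$. By Lemma \ref{lem.tori} there is an $M=e^{O(L)}$ such that, whenever $w$ is real and $\max(1,w_1,\dots,w_j)\leq w\leq w_{j+1}$,
\begin{equation}\label{eqn.key}
v_j\geq M^{-1}\textrm{ and }w^{D-j}v_j\leq Mw^d.
\end{equation}
If $j<q$ then $D-j\geq m+1\geq d+1/4$, so every such $w$ is at most $M^8$. By induction $w_1,\dots,w_q$ are all finite.

Choose $j<q$ so that $w:=w_{j+1}$ is the largest of them. Then $w\geq w_1\geq1$ and (\ref{eqn.key}) applies. Since $d-m\leq3/4$,
\begin{equation*}
v_q\leq w^{q-j}v_j=w^{-m}\cdot w^{D-j}v_j\leq Mw^{d-m}\leq M^7.
\end{equation*}
This proves the claim. By Proposition \ref{prop.box}, $A$ lies in a coset progression of rank at most $m$ and measure at most $e^{O(L)}\mu(A)$. As $m+3/4\leq d+1$, Proposition \ref{prop.ball} completes the proof.
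\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.one}]
Choose $n_0\in\{1,\dots,n\}$ to maximize $\mu(n_0A)/n_0^{2d}$, and put $A':=n_0A$ and $R:=n/n_0$. Then $n_0^{2d}\mu(A)\leq\mu(A')\leq n^d\mu(A)$, which gives
\begin{equation*}
R\geq n^{1/2}\textrm{ and }\mu(nA)\leq R^d\mu(A').
\end{equation*}
By maximality $\mu(tA')\leq t^{2d}\mu(A')$ for positive integers $t\leq R$. If $C$ is large we may thus apply Proposition \ref{prop.chart} to $A'$ with $N=\lceil18d\rceil^2$ and $\Delta=18d\log N$, and obtain a chart with $D\leq18d$. If $D=0$ the result follows at once from Propositions \ref{prop.box} and \ref{prop.ball}.

Otherwise put $w:=R/(3DN^9)$, which is at least $n^{1/4}$ if $C$ is large, and let $j$ be minimal with $w_{j+1}\geq w$. By Lemma \ref{lem.tori},
\begin{equation*}
cw^{D-j}v_j\leq D^Dc\vol(U_{Dw})\leq D^D\mu(nA).
\end{equation*}
In particular $cv_j\leq D^D\mu(nA)$. Since $c\geq4^{-D}\mu(A')$ and $v_j\geq D^{-D}$, we also have
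\begin{equation*}
w^{D-j}\leq(2D)^{2D}R^d\leq(2d)^{O(d)}w^d,
\end{equation*}
so $D-j\leq d+O(d\log2d/\log n)$. Now apply Proposition \ref{prop.box} to $\cT_j$, and then Proposition \ref{prop.ball}.
\end{proof}

\section{Sets with small doubling}\label{sec.doubling}

In this section $A$ and $d$ are as in Theorem \ref{thm.doubling}, and we normalize so that $\mu(A)=1$. We shall find a large part of $A$ inside a translate of a Bohr set, and then cut down its rank with the following result. It rests on a reduction of Green, Manners and Tao \cite{GMT}.

\begin{theorem}[{Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}}]\label{thm.wpfr}
If $J\subset\Z^b$ is finite and non-empty, $K\geq2$ and $|J+J|\leq K|J|$, then there is a $J'\subset J$ with $|J'|\geq K^{-O(1)}|J|$ such that the span of $J'-J'$ has dimension $O(\log K)$.
\end{theorem}

We also use Ruzsa's covering lemma: if $S,S'$ are compact and $\mu(S)>0$, then $S'\subset T+S-S$ for some $T$ with $|T|\leq\mu(S'+S)/\mu(S)$. (Take a maximal disjoint family of translates of $S$ by points of $S'$.) Higher sumsets are controlled by a standard argument; compare \cite{Tao}.

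\begin{lemma}\label{lem.plun}
We have $\mu(jA)\leq e^{O(jd)}$ for all $j\in\N$.
\end{lemma}
\begin{proof}
Let $K:=2^d$ and $S:=\{1_A\ast1_A\geq1/2K\}$, a symmetric set. Since $\int_S1_A\ast1_Ad\mu\geq1/2$, a translate of $S$ meets $A$ in measure at least $1/2$. The covering lemma then gives $A\subset T+2S$ with $|T|\leq2K$.

If $x=a+s_1+\dots+s_i+a'\in2A+iS$, then
\begin{equation*}
x=(a+y_1)+(s_1-y_1+y_2)+\dots+(s_i-y_i+a'),
\end{equation*}
and every bracket lies in $2A$ when each $y_k\in A\cap(s_k-A)$. Hence $1_{2A}^{\ast(i+1)}(x)\geq(2K)^{-i}$, and so $\mu(2A+iS)\leq(2K)^{2i+1}$. It follows that $\mu((j+2)A)\leq(2K)^{5j+1}$.
\end{proof}

For a random variable $X$ with density $f$, put $\Ent(X):=-\int f\log fd\mu$, and write $X_n$ for the sum of $n$ independent copies of $X$. Jensen's inequality gives $-\log\|f\|_2^2\leq\Ent(X)\leq\log\mu(\operatorname{supp}f)$, and shows that conditioning does not increase entropy. For independent $X,Y,W$ we have $\Ent(X+Y)\geq\Ent(X)$ and
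\begin{align}
\Ent(X\mid X+Y)&=\Ent(X)+\Ent(Y)-\Ent(X+Y),\label{eqn.chain}\\
\Ent(X+Y+W)-\Ent(Y+W)&\leq\Ent(X+Y)-\Ent(Y).\label{eqn.kv}
\end{align}
The first is the chain rule. The second is the Kaimanovich-Vershik inequality, that is, the data processing inequality $\mathbf I(X;X+Y+W)\leq\mathbf I(X;X+Y)$.

The next proposition is a variant, with a free parameter, of the argument of \cite[\S3]{Rag}. That in turn is based on the fibring lemma of \cite{GGMT}.

\begin{proposition}\label{prop.entropy}
Suppose that $\eta\in(0,1]$ and $M$ is a power of $2$. Then there is a random variable $X$ with a density supported in $A$ such that
\begin{equation*}
\Ent(X)\geq-2d/\eta\textrm{ and }\Ent(X_M)\leq2dM^{3\eta}/\eta.
\end{equation*}
\end{proposition}
\begin{proof}
For independent $X,Y$ put
\begin{equation*}
\tau(X,Y):=2\Ent(X+Y)-(1+\eta)(\Ent(X)+\Ent(Y)).
\end{equation*}
Let $\tau_*$ be its infimum over pairs of densities supported in $A$. Such densities have non-positive entropy, so $\tau_*\geq0$, and the uniform density shows that $\tau_*\leq2d\log2$. Fix a pair with $\tau(X,Y)\leq\tau_*+1/M$.

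Take $X,Y,X_n,Y_n$ independent and condition on the values of $X+X_n$ and $Y+Y_n$. Almost surely $X$ and $Y$ remain independent, with densities supported in $A$. Averaging, and then weakening the conditioning in the first term,
\begin{align*}
\tau_*&\leq2\Ent(X+Y\mid X+Y+X_n+Y_n)\\
&\qquad-(1+\eta)\big(\Ent(X\mid X+X_n)+\Ent(Y\mid Y+Y_n)\big)\\
&=\tau(X,Y)+\tau(X_n,Y_n)-\tau(X_{n+1},Y_{n+1}),
\end{align*}
by (\ref{eqn.chain}). Hence $\tau(X_n,Y_n)\leq\tau_*+n/M\leq2d$ for $n\leq M$. Equivalently,
\begin{equation*}
0\leq\kappa_n:=2\Ent(X_n+Y_n)-\Ent(X_n)-\Ent(Y_n)\leq u_n:=2d+\eta(\Ent(X_n)+\Ent(Y_n)).
\end{equation*}
The case $n=1$ shows that $\Ent(X),\Ent(Y)\geq-2d/\eta$, and we also have $u_1\leq2d$.

By (\ref{eqn.kv}),
\begin{equation*}
\Ent(X_{2n})\leq\Ent(X_{2n}+Y_n)\leq2\Ent(X_n+Y_n)-\Ent(Y_n)=\Ent(X_n)+\kappa_n,
\end{equation*}
and likewise for $Y$. Thus $u_{2n}\leq(1+2\eta)u_n$ for $n\leq M$, and so $u_M\leq2dM^{3\eta}$. Finally $\eta\Ent(X_M)\leq u_M$, because $\Ent(Y_M)\geq\Ent(Y)\geq-2d/\eta$.
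\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.doubling}]
Increasing $d$ if necessary, we may assume that it exceeds a large absolute constant.

\emph{Finding a Bohr set.} Apply Proposition \ref{prop.entropy} with $\eta=\epsilon/45$ and $d^{15}\leq M\leq2d^{15}$, so that $M^{3\eta}\leq2d^\epsilon$. Put $\Delta:=300d^{1+\epsilon}/\epsilon$, which lies between $d\log d$ and $300d^2\log d$. Let $W$ be uniform on $A$ and independent of everything else. Since $\Ent(X+W)\leq d$, the proposition and (\ref{eqn.kv}) give
\begin{equation*}
\Ent(X_M)-\Ent(X)\leq\Delta-d\textrm{ and }\Ent(X_M+W)\leq\Delta.
\end{equation*}
So there is a positive integer $l\leq\lceil16\Delta\rceil$ with $\Ent(X_{l+1})-\Ent(X_l)\leq1/16$. Let $f$ and $f'$ be the densities of $X_l$ and $X_{l+1}$. This difference of entropies is the mean, for $x$ distributed as $X$, of the relative entropy of $f(\cdot-x)$ with respect to $f'$. By the inequalities of Markov and Pinsker, $X$ lies with probability at least $1/2$ in the compact set
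\begin{equation*}
A_0:=\{x\in A:\|f(\cdot-x)-f'\|_1\leq1/2\}.
\end{equation*}
Conditioning on whether it does gives $\Ent(X)\leq\log2+\frac12\log\mu(A_0)$, whence $\mu(A_0)\geq e^{-O(d/\epsilon)}$.

For $s\in A_0-A_0$ we have $\|f-f(\cdot+s)\|_1\leq1$, which is the first hypothesis of Lemma \ref{lem.bog}. Take $\delta:=d^{-4}$ and $k:=\lceil d^8(\Delta+2)\rceil$. Then $kl\leq M$, so the density $h$ of $X_{kl}+W$ has $\|h\|_2^2\geq e^{-\Delta}$. The lemma provides $\Gamma$ with
\begin{equation*}
A_0-A_0\subset\Bohr(\Gamma,\delta)\textrm{ and }\mu(\Bohr(\Gamma,1/8))\leq4e^\Delta.
\end{equation*}

\emph{Finding a subset with small tripling.} Put $H:=\Bohr(\Gamma,0)$ and $S_r:=(4A+H)\cap\Bohr(\Gamma,r)$. By Lemma \ref{lem.plun} and the covering lemma there are sets $T_1,T_2$ with
\begin{equation*}
12A\subset T_1+2A,\quad4A+H\subset T_2+S_\delta,\quad|T_1|\leq e^{O(d)},\quad|T_2|\leq e^{O(d/\epsilon)}.
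\end{equation*}
Two points of $3S_r$ in the same translate of $2A+H$ differ by an element of $S_{6r}$, so $\mu(3S_r)\leq|T_1|\mu(S_{6r})$. Also $\mu(S_r)\leq|T_2|\mu(S_\delta)$ for every $r$. There are at least $\log d\geq1/\epsilon$ numbers $r=6^i\delta\leq d^{-2}$ with $i\geq0$, so one of them has $\mu(S_{6r})\leq|T_2|^\epsilon\mu(S_r)$. For this $r$ we have $\mu(3S_r)\leq K\mu(S_r)$, for some $K$ with $2\leq K\leq e^{O(d)}$.

\emph{Reducing the rank.} Apply Proposition \ref{prop.lift} with this $r$, and choose coordinates in which $V=\R^a\times\R^b$ and $\Lambda=\R^a\times\Z^b$. Let $S:=\Lambda(r)\cap\phi^{-1}(S_r)$. This is a compact neighborhood of $0$ with $\phi(S)=S_r$ and $\lambda(3S)\leq K\lambda(S)$. Let $J$ be its projection to $\Z^b$ and let $F\subset S$ be a fibre of largest measure.

The Brunn-Minkowski inequality, applied fibre by fibre, gives $2^a\lambda(S)\leq\lambda(S+F)\leq K\lambda(S)$, so $a=O(d)$. Moreover
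\begin{equation*}
|J+J|\lambda(F)\leq\lambda(3S)\leq K|J|\lambda(F).
\end{equation*}
Let $J'$ be given by Theorem \ref{thm.wpfr} and put $E:=\R^a\times\operatorname{span}(J'-J')$. This space has dimension $D=O(d)$ and is spanned by vectors from $S-S\subset\Lambda(2r)$. By the covering lemma $J$ is covered by $K^{O(1)}$ translates of $J'-J'$. Hence $S$ meets at most $e^{O(d)}$ cosets of $E$, and so is covered by that many translates of $\Lambda(2r)\cap E$.

Since $d$ is large, $48D^{3/2}r\leq1$. By Lemma \ref{lem.chart}, (\ref{eqn.mass2}) and Proposition \ref{prop.box}, the set $\phi(\Lambda(2r)\cap E)$ lies in a coset progression $P$ of rank $D$ with
\begin{equation*}
\mu(P)\leq(2D)^{O(D)}\mu(\Bohr(\Gamma,1/8))\leq e^{O(\Delta)}.
\end{equation*}
As $A\subset T_2+S_r$, the set $A$ is covered by $e^{O(d/\epsilon)}$ translates of $P$. The ball is supplied by Proposition \ref{prop.ball}(2).
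\end{proof}

\section{A concluding conjecture}\label{sec.conj}

Under the hypothesis of Theorem \ref{thm.old}, the dimension is now determined to within $1$ and the measure up to the implied constant. What remains is to treat a single arbitrary scale without loss.

\begin{conjecture}
Suppose that $d\geq1$ and $A$ is a compact symmetric neighborhood of $0_G$ with $\mu(nA)\leq n^d\mu(A)$ for some $n\geq2$. Then $A$ is contained in an $O(d)$-dimensional ball of measure at most $n^{O(d)}\mu(A)$.
\end{conjecture}

Theorem \ref{thm.one} proves this for $n\geq(2d)^C$. For any $n\geq2$ there is a $j\geq0$ with $2^{j+1}\leq n$ and $\mu(2^{j+1}A)\leq4^d\mu(2^jA)$. Applying Theorem \ref{thm.doubling} to $2^jA$ gives, for each fixed $\epsilon>0$, dimension $O_\epsilon(d)$ and measure at most $n^d\exp(O_\epsilon(d^{1+\epsilon}))\mu(A)$. We have not been able to remove the $\epsilon$. The case $n=2$ is a version for balls of the Polynomial Fre{\u\i}man-Ruzsa Conjecture as stated in \cite{San13}.

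\end{document}
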